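\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spa}{span}
\newcommand{\cn}{\mathbb C}
\newcommand{\rn}{\mathbb R}
\newcommand{\hn}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\pa}{\partial}
\newcommand{\zbar}{\bar z}
\newcommand{\U}[1]{\mathrm U(#1)}
\newcommand{\Or}[1]{\mathrm O(#1)}
\newcommand{\Sp}[1]{\mathrm{Sp}(#1)}

\begin{document}

\title{Projections, flags and explicit formulae for harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short finite-dimensional proof of the explicit formulae of Svensson and Wood for all harmonic maps of finite uniton number from a Riemann surface to the classical compact Lie groups and their inner symmetric spaces. We write the extended solution as an affine function of one orthogonal projection, so that the harmonic map is found without factorizing it. The unitons of any factorization are then obtained by orthogonalizing the holomorphic data and putting $\lambda=1$.
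\end{abstract}

\maketitle

\section{Introduction}

K.~Uhlenbeck \cite{U} proved that every harmonic map from the $2$-sphere to $\U n$ is, up to a constant, a finite product of factors called unitons. G.~Segal \cite{Se} recast her theory in the Grassmannian model of the loop group \cite{PS}. Algebraic formulae for the unitons were found by B.~Dai and C.-L.~Terng \cite{DT} for Uhlenbeck's factorization, and by M.~J.~Ferreira, B.~A.~Sim\~oes and J.~C.~Wood \cite{FSW} for Segal's.

M.~Svensson and Wood \cite{SW} obtained such formulae for a general class of factorizations, which contains all mixtures of those two \cite[Proposition 4.4]{SW}. They showed that the alternating mixture splits a real extended solution into real quadratic factors, preceded by a linear one if the degree is odd \cite[Theorems 6.3 and 6.8, Corollary 6.5]{SW}; for the symplectic case see also \cite{P}. This gave formulae for all harmonic maps of finite uniton number into the classical groups and their inner symmetric spaces. Their proof takes from \cite{PS,Se} the correspondence between extended solutions and certain bundles of subspaces of a Hilbert space, and inverts it one uniton at a time. The later accounts \cite{APW,FSW2} use the same model.

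Here we prove these results by writing the inverse down at once. Let $V$ be a space of $\cn^n$-valued polynomials of degree less than $r$, closed under multiplication by $\lambda$ modulo $\lambda^r$. If the columns of $F(\lambda)$ form a basis of $V$ with Gram matrix $G$, the corresponding loop is
\begin{equation}\label{intro}
\Phi(\lambda)=\lambda^rI+(1-\lambda)\,F(\lambda)\,G^{-1}F(1)^*.
\end{equation}
Splitting the finite-dimensional space $V\oplus\lambda^r\cn^n$ in two ways shows that $\Phi$ is unitary, and gives the rule \eqref{rule} below. Applied to a derivative, this rule is the extended solution equation. Applied to a flag in $V$, it is the uniton factorization. The reality and symmetry conditions, and smooth dependence on parameters, are read off from the formula. We therefore need no theorem on loop groups and no Koszul--Malgrange structures, and neither the harmonic map nor its unitons have to be found recursively. Apart from standard facts, we use only the basic properties of extended solutions from \cite{U} which are recalled in \S\ref{subsec:basic}.

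The algebra behind \eqref{intro} is classical in operator theory. Identity \eqref{kernel} is a form of the de Branges--Rovnyak formula for a reproducing kernel, see \cite{AG,BB}, and our proof of it is the wandering subspace argument of \cite[\S8.3]{PS} cut down to finite dimensions. The closest earlier use that we know is by A.~Aleman, M.~J.~Mart\'in, A.-M.~Persson and Svensson \cite{AMPS}, who use that kernel to prove smoothness of deformations, taking the results of \cite{Se,SW} as given. A different closed formula, in terms of monads and for the $2$-sphere, is due to C.~K.~Anand \cite{A}. Our contribution is to derive the results of \cite{Se,SW} in question from the kernel. We keep two short arguments from \cite{SW}, and say where they occur. We do not treat the supplementary bounds on the uniton number in that paper.

In \S\ref{sec:alg} we give the linear algebra, and in \S\ref{sec:ext} we apply it to extended solutions. The formulae for $\U n$ (Theorem \ref{th:unitary}) and the Iwasawa decomposition are in \S\ref{sec:expl}. The remaining groups and the symmetric spaces are treated together in \S\ref{sec:real}, see Theorems \ref{th:real} and \ref{th:all}.

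\section{Some linear algebra}\label{sec:alg}

\subsection{Polynomial loops from subspaces}

Fix integers $n\ge1$ and $r\ge0$. Let $\Omega_r\U n$ be the set of $n\times n$ matrix polynomials $\Phi(\lambda)$ of degree at most $r$ which are unitary for $\lambda\in S^1$ and have $\Phi(1)=I$. Let $\PP$ be the space of polynomials $f=\sum\lambda^kf_k$ with $f_k\in\cn^n$. We give it the inner product $\sum\langle f_k,g_k\rangle$; this is the $L^2$ product on $S^1$, so multiplication by a unitary loop is isometric. Let $E\cong\cn^{rn}$ consist of the polynomials of degree less than $r$, and let $N:E\to E$ be multiplication by $\lambda$ modulo $\lambda^r$. We write $\pi_V$ for orthogonal projection onto $V$, $\pi_V^\perp=I-\pi_V$, and $V\ominus V'=V\cap V'^\perp$. All direct sums are orthogonal.

The \emph{kernel} of a subspace $V\subset\PP$ with finite orthonormal basis $\{f^a\}$ is
$$
K_V(\lambda,\mu)=\sum\nolimits_a f^a(\lambda)f^a(\mu)^*.
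$$
Its coefficients are the $n\times n$ blocks of $\pi_V$. So it is independent of the basis, determines $V$, and is additive over orthogonal sums. In terms of an arbitrary basis it is $F(\lambda)G^{-1}F(\mu)^*$. For $V\subset E$ we define, as in \eqref{intro},
\begin{equation}\label{PhiV}
\Phi^V(\lambda)=\lambda^rI+(1-\lambda)K_V(\lambda,1).
\end{equation}

\begin{lemma}\label{le:key}
The map $V\mapsto\Phi=\Phi^V$ is a bijection from the $N$-closed subspaces of $E$ to $\Omega_r\U n$. We have $\Phi\PP=V\oplus\lambda^r\PP$ and
\begin{equation}\label{kernel}
\Phi(\lambda)\Phi(\mu)^*=(\lambda\bar\mu)^rI+(1-\lambda\bar\mu)K_V(\lambda,\mu).
\end{equation}
Further, for $f\in E$,
\begin{equation}\label{rule}
f\perp V\ \text{ and }\ Nf\in V\qquad\Longrightarrow\qquad \lambda f(\lambda)=\Phi(\lambda)f(1).
\end{equation}
\end{lemma}

\begin{proof}
If $NV\subset V$, then $\lambda V$ is a subspace of $V\oplus\lambda^r\cn^n$ of codimension $n$. Let the columns of $U(\lambda)$ be an orthonormal basis of its orthogonal complement, so that
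\begin{equation}\label{split}
V\oplus\lambda^r\cn^n=\lambda V\oplus U\cn^n.
\end{equation}
Taking kernels of both sides gives
$$
K_V(\lambda,\mu)+(\lambda\bar\mu)^rI=\lambda\bar\mu\,K_V(\lambda,\mu)+U(\lambda)U(\mu)^*.
$$
For $\mu=\lambda\in S^1$ this says that $U(\lambda)$ is unitary, and for $\mu=1$ that $\Phi^V=U\,U(1)^*$. Hence $\Phi^V\in\Omega_r\U n$ and \eqref{kernel} holds; in particular, $\Phi^V$ determines $V$. For $f$ as in \eqref{rule}, $\lambda f$ lies in \eqref{split} and is orthogonal to $\lambda V$. So $\lambda f=\Phi^Vc$ for some $c\in\cn^n$, and putting $\lambda=1$ gives $c=f(1)$.

Now let $\Phi\in\Omega_r\U n$ be arbitrary. On $S^1$, $\lambda^r\Phi^{-1}=\lambda^r\Phi^*$ is a polynomial, so $\Phi\PP=V\oplus\lambda^r\PP$ for some $N$-closed $V\subset E$. The columns of $\Phi$ are orthonormal, lie in $V\oplus\lambda^r\cn^n$, and are orthogonal to $\lambda\Phi\PP\supset\lambda V$. We may therefore take $U=\Phi$, whence $\Phi^V=\Phi$.
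\end{proof}

By \eqref{PhiV} and \eqref{kernel}, $V$ depends smoothly on parameters if and only if $\Phi^V$ does.

\subsection{Flags and factorizations}

By a \emph{flag} in an $N$-closed subspace $V$ we mean a sequence $0=V_0\subset V_1\subset\dots\subset V_r=V$ with $NV_i\subset V_{i-1}$. Given a flag, put
\begin{equation}\label{alpha}
\alpha_i=\{f(1): f\in V_i\ominus V_{i-1}\},\qquad
\eta_i=\pi_{\alpha_i}+\lambda\pi_{\alpha_i}^\perp,\qquad
\Phi_i=\eta_1\cdots\eta_i,
\end{equation}
with $\Phi_0=I$, and write $\Phi_i^{-1}=\sum_{t=0}^i\lambda^{-t}S^i_t$.

\begin{proposition}\label{pr:flag}
We have $\Phi^{V_i}=\lambda^{r-i}\Phi_i$. In particular $\Phi^V=\eta_1\cdots\eta_r$, and every factorization of $\Phi^V$ into $r$ factors $\pi_\alpha+\lambda\pi_\alpha^\perp$ comes from a unique flag. Further,
\begin{equation}\label{vector}
\bigl(\pi^\perp_{V_{i-1}}f\bigr)(1)=\sum_{t=0}^{i-1}S^{i-1}_tf_{t+r-i}\qquad(f\in V_i).
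\end{equation}
\end{proposition}

\begin{proof}
Put $\Theta=\Phi^{V_{i-1}}$. By \eqref{rule}, $V_i\ominus V_{i-1}=\lambda^{-1}\Theta\alpha_i$, so
\begin{equation}\label{increment}
K_{V_i}(\lambda,1)-K_{V_{i-1}}(\lambda,1)=\lambda^{-1}\Theta\,\pi_{\alpha_i}.
\end{equation}
Thus $\Phi^{V_i}=\Theta+(\lambda^{-1}-1)\Theta\pi_{\alpha_i}=\lambda^{-1}\Theta\eta_i$. As $\Phi^{V_0}=\lambda^rI$, the first claim follows.

Conversely, given a factorization with partial products $\Phi_i$, let $V_i$ correspond to $\lambda^{r-i}\Phi_i$ under Lemma \ref{le:key}. This is a flag because $\lambda\PP\subset\eta_i\PP\subset\PP$.

Lastly, let $c$ be the left-hand side of \eqref{vector}. By \eqref{rule}, $f\in\lambda^{-1}\Theta c+V_{i-1}\subset\lambda^{-1}\Theta(c+\lambda\PP)$. So $c$ is the constant term of $\lambda\Theta^{-1}f=\lambda^{i-r}\Phi_{i-1}^{-1}f$.
\end{proof}

Note that \eqref{increment} gives each factor without reference to the others:
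\begin{equation}\label{closed}
\pi_{\alpha_i}=K_{V_i}(1,1)-K_{V_{i-1}}(1,1).
\end{equation}
We need \eqref{vector} only to recover the formulae of \cite{SW} in their original form.

We can build flags downwards from $V_r=V$ by choosing, at each stage, either
$$
V_{i-1}=NV_i\quad(\text{a \emph{Segal step}})\qquad\text{or}\qquad
V_{i-1}=V_i\cap N^{r-i+1}E\quad(\text{an \emph{Uhlenbeck step}}).
$$
In terms of $W_i=\Phi_i\PP=\lambda^{i-r}V_i\oplus\lambda^i\PP$, these are the steps $W_{i-1}=W_i+\lambda^{i-1}\PP$ and $W_{i-1}=\lambda^{-1}W_i\cap\PP$ of \cite[\S2.2]{SW}. We call the resulting factorizations \emph{mixed}. After $s$ Segal steps and $u$ Uhlenbeck steps, in any order, we reach
\begin{equation}\label{mixed}
V_i=N^s(V\cap N^uE)\qquad(i=r-s-u).
\end{equation}
Indeed, a Segal step raises $s$ by one. An Uhlenbeck step raises $u$ by one, since for $s+u<r$ we have $N^sf\in N^{s+u+1}E$ if and only if $f\in N^{u+1}E$.

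\subsection{Two symmetries}

Let $J$ be complex conjugation on $\cn^n$, or multiplication by the quaternion $j$ on $\cn^n=\hn^m$ where $n=2m$. In both cases $J$ is antiunitary. Call $\Phi\in\Omega_d\U n$ \emph{$J$-real of degree $d$} if $J\Phi(\lambda)J^{-1}=\lambda^{-d}\Phi(\lambda)$ on $S^1$; this covers the real and the symplectic loops of \cite{SW}. Call $\Phi$ \emph{$\nu$-invariant} if $\Phi(\lambda)=\Phi(-\lambda)\Phi(-1)^{-1}$.

For $f\in E$ and $V\subset E$, put
$$
(\nu f)(\lambda)=f(-\lambda),\qquad \tilde Jf=\sum\nolimits_k\lambda^{r-1-k}Jf_k,\qquad V^\circ=E\ominus\tilde JV.
$$
As $\nu N=-N\nu$ and $\tilde JN=N^*\tilde J$, both $\nu V$ and $V^\circ$ are $N$-closed when $V$ is.

\begin{proposition}\label{pr:sym}
Let $V$ be $N$-closed, and let $\Phi_i$ be the partial products of a mixed factorization of $\Phi=\Phi^V$.
\begin{enumerate}
\item[(i)] $\Phi$ is $\nu$-invariant if and only if $\nu V=V$. In that case every $\Phi_i$ is $\nu$-invariant.
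\item[(ii)] $\Phi$ is $J$-real of degree $r$ if and only if $V^\circ=V$. In that case $\Phi_i$ is $J$-real of degree $i$ whenever $s=u$ in \eqref{mixed}.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $K_{\nu V}(\lambda,1)=K_V(-\lambda,-1)$, \eqref{kernel} gives $\Phi^{\nu V}(\lambda)=\Phi(-\lambda)\Phi(-1)^{-1}$. This proves the equivalence. If $\nu$ preserves $V$, then it preserves \eqref{mixed}.

(ii) For $\lambda\in S^1$ we have
$$
K_{V^\circ}(\lambda,1)=(1+\lambda+\dots+\lambda^{r-1})I-\lambda^{r-1}JK_V(\lambda,1)J^{-1}.
$$
So \eqref{PhiV} gives $\Phi^{V^\circ}=\lambda^rJ\Phi J^{-1}$, which proves the equivalence.

Now let $V^\circ=V$ and $s=u$. Since $\lambda^u\Phi_i\PP=\lambda^{-u}(V_i\oplus\lambda^r\PP)$, the loop $\lambda^u\Phi_i\in\Omega_r\U n$ corresponds to $Y=(V\cap N^uE)+N^{r-u}E$. The operation $\circ$ exchanges sums with intersections, and $N^uE$ with its subspace $N^{r-u}E$. Hence, as in \cite[Proposition 6.2]{SW},
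$$
Y^\circ=(V+N^{r-u}E)\cap N^uE=Y.
$$
Thus $\lambda^u\Phi_i$ is $J$-real of degree $r$, that is, $\Phi_i$ is $J$-real of degree $r-2u=i$.
\end{proof}

\section{Extended solutions}\label{sec:ext}

\subsection{Background}\label{subsec:basic}

We recall the following from \cite{U}. Let $M$ be a connected Riemann surface with local coordinate $z$. A smooth family $\Phi$ of loops in $\U n$ with $\Phi(1)=I$, parametrized by $M$, is an \emph{extended solution} if $\Phi^{-1}\Phi_z=(1-\lambda^{-1})A$ with $A$ independent of $\lambda$. By unitarity this is equivalent to
\begin{equation}\label{ext}
\Phi^{-1}\mathrm d\Phi=(1-\lambda^{-1})A\,\mathrm dz-(1-\lambda)A^*\mathrm d\zbar.
\end{equation}
For constant $\varphi_0\in\U n$ the map $\varphi=\varphi_0\Phi(-1)$ is then harmonic, and $\Phi$ is said to be \emph{associated} to it. Since $2A=\varphi^{-1}\varphi_z$, two extended solutions associated to the same map coincide if they agree at one point.

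A subbundle $\alpha$ of $M\times\cn^n$ is a \emph{uniton} for $\Phi$ precisely when $\Phi(\pi_\alpha+\lambda\pi_\alpha^\perp)$ is again an extended solution \cite[\S12]{U}. So a \emph{uniton factorization} is a product $\eta_1\cdots\eta_r$ whose partial products are all extended solutions. A harmonic map associated to such a product has \emph{finite uniton number}, at most $r$. Every harmonic map $S^2\to\U n$ has finite uniton number.

\subsection{Differentiating the projection}

Call a smooth subbundle $V$ of $M\times E$ \emph{admissible} if its local sections are closed under $N$, $\pa_{\zbar}$ and $N\pa_z$. The next statement is Segal's \cite{Se}; we deduce it from \eqref{rule}.

\begin{proposition}\label{pr:ext}
The extended solutions $M\to\Omega_r\U n$ are exactly the maps $\Phi^V$ with $V$ admissible.
\end{proposition}

\begin{proof}
Let $V$ be admissible and $\Phi=\Phi^V$. For $c\in\cn^n$, put $\hat c=(1+\lambda+\dots+\lambda^{r-1})c$, so that $K_V(\cdot,1)c=\pi_V\hat c$. Consider
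$$
f=\pa_z(\pi_V\hat c)=-\pa_z(\pi_V^\perp\hat c).
$$
The first expression shows that $Nf\in V$. The second shows that $f\perp V$, because the orthogonal complement of a $\pa_{\zbar}$-closed subbundle is $\pa_z$-closed. So \eqref{PhiV} and \eqref{rule} give
$$
\Phi_zc=(1-\lambda)f=(\lambda^{-1}-1)\,\Phi f(1).
$$
Thus $\Phi$ is an extended solution, with $A=-\pa_zK_V(1,1)$.

Conversely, an extended solution $\Phi:M\to\Omega_r\U n$ equals $\Phi^V$ for a smooth $N$-closed $V$, by Lemma \ref{le:key}. By \eqref{ext}, $\Phi^{-1}\Phi_{\zbar}$ and $\lambda\Phi^{-1}\Phi_z$ are polynomials. Hence $\pa_{\zbar}$ and $\lambda\pa_z$ map sections of $V$ into $\Phi\PP=V\oplus\lambda^r\PP$, so $V$ is admissible.
\end{proof}

Multiplying by a power of $\lambda$ does not affect \eqref{ext}, so Proposition \ref{pr:flag} now gives the following.

\begin{corollary}\label{co:unitons}
Let $V$ be admissible. The uniton factorizations $\Phi^V=\eta_1\cdots\eta_r$ correspond bijectively to the flags of admissible subbundles in $V$. The unitons are given by \eqref{alpha} or \eqref{closed}, and are spanned by the vectors \eqref{vector}. \qed
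\end{corollary}

\section{Explicit formulae and the Iwasawa decomposition}\label{sec:expl}

\subsection{Formulae in terms of meromorphic data}

Finitely many meromorphic maps $M\to E$ span a holomorphic subbundle off a discrete set. It extends to $M$ on clearing poles and common zeros from its Pl\"ucker coordinates. Spans, images and intersections are understood in this sense, so they agree with the fibrewise ones off a discrete set. Identities between loops obtained there from \S\ref{sec:alg} hold on $M$ by continuity.

Our \emph{data} will be any finite set of non-zero meromorphic maps $L^j=\sum_{t=0}^{r-1}\lambda^tL^j_t:M\to E$. Put $L^j_t=0$ for $t<0$, let $o(j)$ be the least $t$ with $L^j_t\not\equiv0$, and write $(k)$ for the $k$'th derivative in $z$. For $u\ge0$ set
$$
X^u=\spa\bigl\{N^\ell(L^j)^{(k)}:\ k\ge0,\ \ \ell\ge\max(k,\,u-o(j))\bigr\},\qquad V=X^0 .
$$
These subbundles do not depend on the coordinate. Inspecting the spanning sets shows that they are admissible and that
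\begin{equation}\label{Xu}
NX^u\subset X^{u+1}\subset X^u\subset V\cap N^uE .
\end{equation}
We say that the data \emph{generate} $V$; this construction of $V$ is M.~A.~Guest's \cite{G}. We call the data \emph{adapted} if $X^u=V\cap N^uE$ for all $u$.

\begin{theorem}\label{th:unitary}
{\rm(i)} For any data, $\Phi^V:M\to\Omega_r\U n$ is an extended solution. Every extended solution $M\to\Omega_r\U n$ arises in this way from adapted data, which can be found from any given data by Gaussian elimination.

{\rm(ii)} Choose any sequence of $r$ Segal and Uhlenbeck steps, and let $u=u(i)$ be the number of Uhlenbeck steps among the first $r-i$. For any data, the subbundles
\begin{equation}\label{formula}
\alpha_i=\spa\Bigl\{\sum_{t=0}^{i-1}S^{i-1}_t\bigl(L^j_{t+\min(u-k,\,o(j))}\bigr)^{(k)}:\ k\ge0,\ \ o(j)+k-u\le i-1\Bigr\}
\end{equation}
give a uniton factorization of $\Phi^V$. If the data are adapted, it is the mixed factorization defined by the chosen steps.
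\end{theorem}

\begin{proof}
(i) By Proposition \ref{pr:ext}, we need only find adapted data generating a given admissible $V$. Order the monomial basis of $E$ by increasing degree. Bring a local holomorphic frame of $V$, or any meromorphic spanning set, to reduced column echelon form over the meromorphic functions. That form is unique, so its non-zero columns $L^j$ are meromorphic on all of $M$. They span $V$, and so generate it, since $V$ is admissible. Their first non-zero entries lie in distinct rows, so those with $o(j)\ge u$ span $V\cap N^uE$. Hence they are adapted.

(ii) By \eqref{Xu}, the subbundles $V_i=N^{r-i-u}X^u$ form a flag in $V$, and they are admissible. For adapted data this flag is \eqref{mixed}. Modulo $NV_i\subset V_{i-1}$, the bundle $V_i$ is spanned by the sections in which $\ell$ is least, namely
$$
f=N^{\,r-i-\min(u-k,\,o(j))}(L^j)^{(k)},
$$
and these vanish when $o(j)+k-u\ge i$. Substituting them in \eqref{vector} gives \eqref{formula}, and Corollary \ref{co:unitons} completes the proof.
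\end{proof}

On separating the two values of the minimum, \eqref{formula} becomes the formula of \cite[Proposition 4.4]{SW}.

\begin{remark}
Adaptedness is not stated in that proposition, but some such condition is needed to identify the factorization. For example, take $n=r=2$, $L^1=e_1$, $L^2=e_1+\lambda e_2$, and begin with an Uhlenbeck step. Then \eqref{mixed} gives $\alpha_1=\cn^2$, whereas \eqref{formula} gives $\cn e_1$. By (i), no extended solution is lost by imposing it.
\end{remark}

\begin{example}
Another flag of admissible subbundles is $V_i=\spa\{N^\ell(L^j)^{(k)}:\ell\ge\max(k,r-i)\}$. Here $W_i$ is spanned, modulo $\lambda^i\PP$, by the derivatives of order at most $r-i$ of sections of $W_r$. In the setting of \cite[Example 4.7]{SW}, this is the factorization by $A_z$-images. Putting $f=N^{r-i+a}(L^j)^{(a+b)}$ in \eqref{vector} gives the formula found there:
$$
\alpha_i=\spa\Bigl\{\sum_{t=a}^{i-1}S^{i-1}_t(L^j_{t-a})^{(a+b)}:\ a\ge0,\ \ 0\le b\le r-i\Bigr\}.
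$$
\end{example}

\subsection{The Iwasawa decomposition}

Let $\Psi$ and $\Psi^{-1}$ be $n\times n$ matrix Laurent polynomials in $\lambda$ whose coefficients are meromorphic on $M$ and holomorphic off a discrete set $D$. Suppose that $\Psi$ is a \emph{complex extended solution}, that is, $\lambda\Psi^{-1}\Psi_z$ is a polynomial in $\lambda$. Choose $q$ and $r$ so that $\lambda^q\Psi$ and $\lambda^{r-q}\Psi^{-1}$ are polynomials, and let $V$ be generated by the columns of $\lambda^q\Psi$ modulo $\lambda^r$.

\begin{corollary}
The map $\Phi=\lambda^{-q}\Phi^V$ is an extended solution on all of $M$. On $M\setminus D$ we have $\Psi=\Phi\Psi_+$, where $\Psi_+$ and $\Psi_+^{-1}$ are polynomials in $\lambda$.
\end{corollary}

\begin{proof}
The family $\lambda^q\Psi\PP$ contains $\lambda^r\PP$ and is closed under $\lambda$ and $\lambda\pa_z$. So it equals $V\oplus\lambda^r\PP=\Phi^V\PP$ off a discrete set. Hence $\Phi^{-1}\Psi$ and its inverse contain no negative powers of $\lambda$ there, and by continuity on $M\setminus D$.
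\end{proof}

Such a decomposition is unique, since a unitary polynomial loop with polynomial inverse is constant. So $\Phi$ is also the Iwasawa factor for any compact subgroup of $\U n$ whose complexification contains the values of $\Psi$. With \eqref{formula}, this gives the decomposition of \cite[Theorem 4.8]{SW}.

\begin{remark}
For polynomial $\Psi$, the degree of $\Phi$ is the order of the pole of $\Psi^{-1}=\Psi_+^{-1}\Phi^{-1}$ at $\lambda=0$. This should replace the bound by the degree of $\Psi$ at the end of that theorem, as $\Psi=\left(\begin{smallmatrix}\lambda&1\\0&\lambda\end{smallmatrix}\right)$ shows.
\end{remark}

\section{The classical groups and their inner symmetric spaces}\label{sec:real}

\subsection{The alternating factorization}

A mixed factorization is \emph{alternating} if Segal and Uhlenbeck steps are taken in turn, starting with either.

\begin{theorem}\label{th:real}
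Let $\Phi:M\to\Omega_r\U n$ be an extended solution which is $J$-real of degree $r$. An alternating factorization $\Phi=\eta_1\cdots\eta_r$ is a uniton factorization, given by \eqref{formula} for any adapted data generating the subbundle $V$ of $\Phi$. It has the following properties.
\begin{enumerate}
\item[(i)] For $i\equiv r\pmod 2$, the partial product $\Phi_i$ is $J$-real of degree $i$; if also $i\ge2$, the quadratic factor $\eta_{i-1}\eta_i$ is $J$-real of degree $2$.
\item[(ii)] If $r$ is odd, then $n$ is even, $\alpha_1$ is a holomorphic subbundle with $J\alpha_1=\alpha_1^\perp$, and each product $\eta_2\cdots\eta_{2j+1}$ is $J$-real of degree $2j$.
\item[(iii)] If $\Phi$ is $\nu$-invariant, so is every $\Phi_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{th:unitary}. When $r-i$ is even we have $s=u$ in \eqref{mixed}. So (i) and (iii) follow from Proposition \ref{pr:sym} and $\eta_{i-1}\eta_i=\Phi_{i-2}^{-1}\Phi_i$.

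If $r$ is odd, (i) with $i=1$ reads $\pi_{J\alpha_1}+\lambda^{-1}\pi_{J\alpha_1}^\perp=\lambda^{-1}\pi_{\alpha_1}+\pi_{\alpha_1}^\perp$. Hence $J\alpha_1=\alpha_1^\perp$ and $n$ is even. Finally, $\lambda^{r-1}\alpha_1=V_1$ is holomorphic, and $\eta_2\cdots\eta_{2j+1}=\Phi_1^{-1}\Phi_{2j+1}$.
\end{proof}

\subsection{All harmonic maps of finite uniton number}

Identify a subspace $Y$ of $\cn^n$ with $\pi_Y-\pi_Y^\perp\in\U n$. Each target in the following table is then the totally geodesic submanifold of $\U n$ defined by the equations beside it. So a map into it is harmonic if and only if it is harmonic into $\U n$. Here $G_*$ denotes the union of the Grassmannians $G_k$, and the two targets in a row correspond to the two choices of $J$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{target}&\text{equations}&\text{conditions on }V\\ \hline
\U n& &\text{none}\\
G_*(\cn^n)&\varphi^2=I&\nu V=V\\
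\Or n,\ \ \Sp m&J\varphi J^{-1}=\varphi&V^\circ=V,\ r\text{ even}\\
G_*(\rn^n),\ \ G_*(\hn^m)&J\varphi J^{-1}=\varphi,\ \ \varphi^2=I&V^\circ=\nu V=V,\ r\text{ even}\\
\Or{2m}/\U m,\ \ \Sp m/\U m&J\varphi J^{-1}=-\varphi,\ \ \varphi^2=I&V^\circ=\nu V=V,\ r\text{ odd}
\end{array}
$$
For $G_k(\rn^n)$ we assume that $k$ or $n-k$ is even, which is the inner case. As in \cite{SW}, the other case is covered by including $G_k(\rn^n)$ in $G_k(\rn^{n+1})$.

\begin{theorem}\label{th:all}
The harmonic maps of finite uniton number from $M$ to a target in the table, and so all harmonic maps when $M=S^2$, are exactly the maps
\begin{equation}\label{phi}
\varphi=\varphi_0\bigl((-1)^rI+2K_V(-1,1)\bigr)
=\varphi_0(\pi_{\alpha_1}-\pi_{\alpha_1}^\perp)\cdots(\pi_{\alpha_r}-\pi_{\alpha_r}^\perp),
\end{equation}
where $r\ge0$, $V$ is generated by meromorphic data and satisfies the conditions in the table, and the $\alpha_i$ are given by \eqref{formula}. Here $\varphi_0$ is a constant in the target if that is a group, and $\varphi_0=I$ otherwise. The uniton number of \eqref{phi} is at most $r$.
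\end{theorem}

\begin{proof}
By Theorem \ref{th:unitary}, both expressions equal $\varphi_0\Phi^V(-1)$, which is harmonic of uniton number at most $r$. Putting $\lambda=-1$ in Proposition \ref{pr:sym} shows that it satisfies the equations of the target.

For the converse we use the base point argument of \cite[Lemmas 6.4, 6.6 and 6.9]{SW}, for all targets at once. Let $\varphi$ have an associated extended solution $\Theta:M\to\Omega_d\U n$. Fix $z_0\in M$ and, for a symmetric space, let $Y$ be the subspace $\varphi(z_0)$. Define a homomorphism $Q\in\Omega_q\U n$ as follows.
\begin{itemize}
\item For a group, $q=0$ and $Q=I$.
\item In the second and fifth rows, $q=1$ and $Q=\pi_Y+\lambda\pi_Y^\perp$.
\item In the fourth row, $Y$ and $Y^\perp$ are $J$-invariant and one of them has even dimension, so is an orthogonal sum $\delta\oplus J\delta$. Take $q=2$ and $Q=\pi_\delta+\lambda\pi_{\delta\oplus J\delta}^\perp+\lambda^2\pi_{J\delta}$.
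\end{itemize}
In the last three rows $Q$ is $J$-real of degree $q$, and for the symmetric spaces $Q(-1)=\pm\varphi(z_0)$. Put
$$
\Phi=\lambda^dQ\,(\Theta|_{z_0})^{-1}\Theta,\qquad r=2d+q.
$$
This is an extended solution $M\to\Omega_r\U n$ associated to $\varphi$, equal to $\lambda^dQ$ at $z_0$. For a group, $\varphi=\varphi_0\Phi(-1)$ with $\varphi_0=(-1)^d\varphi(z_0)$. For a symmetric space, $\varphi=\Phi(-1)$ after increasing $d$ by one if necessary.

In the last three rows, consider $\lambda^rJ\Phi J^{-1}$. It satisfies \eqref{ext} with $-JA^*J^{-1}$ in place of $A$, and its value at $\lambda=-1$ is $\Phi(-1)$. For the symmetric spaces, consider $\Phi(-\lambda)\varphi^{-1}$. It satisfies \eqref{ext} with $-\varphi A\varphi^{-1}$ in place of $A$, and its value at $\lambda=-1$ is $\varphi^{-1}=\varphi$. Each of these is thus an extended solution associated to $\varphi$. Each agrees with $\Phi$ at $z_0$, so equals $\Phi$.

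Hence $\Phi$ is $J$-real of degree $r$, or $\nu$-invariant, or both, as the row requires. By Theorem \ref{th:unitary} and Proposition \ref{pr:sym}, $\Phi=\Phi^V$ with $V$ as stated.
\end{proof}

As in \cite{SW}, the condition $V^\circ=V$ is a system of quadratic equations on the data: it says that $V$ has rank $rn/2$ and that $\sum_k\langle f_k,Jg_{r-1-k}\rangle=0$ for all $f,g$ in a spanning set. For $\Or n$, its solution in terms of free data is the subject of \cite{FSW2}.

\end{document}
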